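\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\LW}{\Lambda_{\mathrm{W}}}
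\newcommand{\LR}{\Lambda_{\mathrm{RS}}}
\newcommand{\gd}{g_{\mathrm{dec}}}
\newcommand{\gs}{g_{\mathrm{dual}}}

\begin{document}

\title{Polynomial Integer-Forcing Breaks the Barnes--Wall Barrier for Decodable Lattices with a Dense Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of constructing $N$-dimensional lattices that can be decoded in polynomial time close to Minkowski's bound, and whose duals are also close to that bound, is considered. It was raised by Ducas and van Woerden. The best factor known for meeting both requirements is essentially $N^{1/4}$, attained by the Barnes--Wall lattices. Here, a lattice is built from a precoded code over Witt vectors, and is decoded by an interpolation method that resembles integer-forcing, with polynomial equations instead of linear ones. It is shown that this achieves the factor $N^{1/8+\epsilon}$ against worst-case noise. More generally, the product of the decoding gap and the dual gap drops from $N^{1/2}$ to $N^{1/4+\epsilon}$, and may be split between the two at will. Whether both gaps can be polylogarithmic remains open.
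\end{abstract}

\section{Introduction}

Dense lattices with efficient decoders have been sought for decades, first for communication~\cite{cs88} and more recently for cryptography. In the \emph{bounded-distance decoding} problem for a full-rank lattice $\Lambda\subset\RR^N$, one observes
\begin{align}
\by=\bz+\be,\qquad \bz\in\Lambda,\quad \|\be\|\leq\rho,\label{model}
\end{align}
and has to recover $\bz$. The noise $\be$ is arbitrary, and may depend on $\Lambda$ and $\bz$. By Minkowski's theorem the radius $\rho$ is at most $\sqrt{N}\det(\Lambda)^{1/N}$, so a decoder is measured by its \emph{decoding gap}
\begin{align}
\gd\triangleq\frac{\sqrt{N}\det(\Lambda)^{1/N}}{\rho}.\nonumber
\end{align}
Let $\Lambda^*$ be the dual lattice, which consists of the vectors whose inner product with every point of $\Lambda$ is an integer, and let $\lambda_1(\Lambda^*)$ be its minimum distance. The \emph{dual gap} is
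\begin{align}
\gs\triangleq\frac{\sqrt{N}\det(\Lambda)^{-1/N}}{\lambda_1(\Lambda^*)}.\nonumber
\end{align}

Either gap can be made small on its own. A random lattice has $\gs=O(1)$, but no efficient decoder with a small gap is known for it. Polynomial-time decoders with a polylogarithmic gap were given by Ducas and Pierrot~\cite{dp19}, and with $\gd=O(\sqrt{\log N})$ by Mook and Peikert~\cite{mp22}.\footnote{Logarithms are binary, and $\|\cdot\|$ is the Euclidean norm.} The duals of these lattices are poor. For instance, the lattices of~\cite{mp22} lie in $\ZZ^N$, so their duals contain the unit vectors and $\gs=\Omega(\sqrt{N})$.

Ducas and van Woerden~\cite{dvw22} gave a reason for wanting both gaps to be small. They showed how to turn any efficiently decodable lattice into a key encapsulation mechanism based on the lattice isomorphism problem. Its resistance to lattice reduction improves as the gaps decrease, and the dual matters because an attacker may work with either lattice. They asked whether both gaps can be polylogarithmic.

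The benchmark for this question is set by the Barnes--Wall lattices~\cite{bw59}. They are similar to their duals and can be decoded up to half the minimum distance~\cite{mn08}, which gives $\gd,\gs=\Theta(N^{1/4})$. Note that
\begin{align}
\gd\cdot\gs=\frac{N}{\rho\,\lambda_1(\Lambda^*)}.\label{product}
\end{align}
For all of the decodable families above, and to our knowledge for every family with a known polynomial-time decoder,
\begin{align}
\rho\,\lambda_1(\Lambda^*)\leq N^{1/2+o(1)}.\label{barrier}
\end{align}
Under~\eqref{barrier} the Barnes--Wall exponent $1/4$ cannot be improved. We refer to~\eqref{barrier} as the \emph{Barnes--Wall barrier}. Any polynomial progress on the question of~\cite{dvw22} has to begin by deciding whether this barrier is real.

\subsection{Our Contribution}

We show that it is not. For every $\epsilon>0$ and $0\leq\alpha\leq1/4$, Theorem~\ref{thm:main} provides lattices in all large dimensions, with a deterministic polynomial-time decoder, for which
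\begin{align}
\gd=O\big(N^{\alpha}\sqrt{\log N}\big),\qquad \gs\leq N^{1/4-\alpha+\epsilon}.\nonumber
\end{align}
The choice $\alpha=1/8$ halves the Barnes--Wall exponent. The choice $\alpha=0$ keeps the decoding gap of~\cite{mp22} and halves the exponent of its dual gap. We do not reach the polylogarithmic gaps asked for in~\cite{dvw22}.

The design resembles the precoded integer-forcing (IF) architecture that Ordentlich and Erez~\cite{oe15} analyzed for the MIMO channel. There, the receiver looks for functions of the transmitted signal that are again codewords of one scalar code. These functions form a lattice, and a bound on its successive minima shows that there are enough good ones. A precoder, fixed in advance, makes the guarantee hold for \emph{every} channel. Our scheme has three analogous steps, with the worst-case noise in the role of the worst-case channel.

The ingredients are different, and linear functions appear unable to cross~\eqref{barrier}. Our functions are polynomials in the $p$-adic digits of the lattice point, and the scalar code is a Reed--Solomon code. The analogue of the successive minima bound is a dimension count over a finite field (Lemma~\ref{lem:count}). The precoder is a random automorphism of each symbol, whereas~\cite{oe15} uses a space-time code. The main step is Lemma~\ref{lem:filter}, which shows that the equations obtained from one block of coordinates shrink the lists of candidates in the next block, for all noise vectors at once.

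\subsection{Related Work}

The IF receiver is due to Zhan \emph{et al.}~\cite{zneg14}. Short dual vectors also underlie the test of Aharonov and Regev~\cite{ar05} and dual attacks on bounded-distance decoding (see, e.g.,~\cite{laar26}). The distance profile of our multilevel code is that of Construction~D of Barnes and Sloane~\cite{bs83}, applied to the dual lattice. Witt vectors were used to study Euclidean weights of codes over rings by Voloch and Walker~\cite{vw00}. The auxiliary lattices of Lemma~\ref{lem:rs} are the standard Reed--Solomon lattices (see, e.g.,~\cite{bp23}) with random multipliers.

Decoding by interpolation goes back to Sudan~\cite{sudan97}, and polynomials that vanish on all small noise values were used by Arora and Ge~\cite{ag11}. With several unknown polynomials, a single interpolant does not determine the codeword. Parvaresh and Vardy~\cite{pv05} deal with this by making the unknowns algebraically dependent, whereas ours have to range over a group. Our approach is closer to that of Coppersmith and Sudan~\cite{cs03}, who use linear algebra to tell correct points from randomly corrupted ones. In our setting the noise is adversarial, and the randomness comes from the precoder. Lemma~\ref{lem:zeros} is a variant of an inequality of Nie and Wang~\cite{nw15}.

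\subsection{Paper Outline}

Section~\ref{sec:linear} recalls what linear IF achieves as a lattice decoder. Section~\ref{sec:witt} defines the precoded lattices and bounds their dual distance, and Section~\ref{sec:poly} gives their decoder. The main result is proved in Section~\ref{sec:main}, and Section~\ref{sec:disc} concludes.

\section{Performance of Linear Integer-Forcing}
\label{sec:linear}

\subsection{Decoding with dual vectors}

Let $\lambda_N(\Lambda^*)$ be the least $r$ such that $\Lambda^*$ contains linearly independent vectors $\ba_1,\ldots,\ba_N$ of norm at most $r$. Applied to~\eqref{model}, the IF receiver rounds each $\langle\ba_k,\by\rangle$ to an integer and solves the resulting equations for $\bz$. It succeeds whenever $\|\be\|<1/(2\lambda_N(\Lambda^*))$. The analysis in~\cite{oe15} rests on the transference theorem of Banaszczyk~\cite[Theorem 2.1]{ban93},
\begin{align}
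\lambda_1(\Lambda)\,\lambda_N(\Lambda^*)\leq N,\nonumber
\end{align}
by which a large minimum distance guarantees a full set of good equations.

This decoder has $\rho\lambda_1(\Lambda^*)\leq1/2$. One can do better by using more equations and tolerating some wrong ones, but there is a natural limit. If $\be$ has i.i.d. Gaussian entries of variance $\rho^2/N$, then every nonzero $\ba\in\Lambda^*$ satisfies
\begin{align}
\big|\mathbb{E}\,e^{2\pi i\langle\ba,\by\rangle}\big|\leq\exp\left\{-2\pi^2\rho^2\lambda_1^2(\Lambda^*)/N\right\}.\label{bias}
\end{align}
Beyond~\eqref{barrier}, each $\langle\ba,\by\rangle$ is therefore almost uniform modulo one. This observation motivates the use of nonlinear equations, and is not needed in the proofs.

\subsection{Adding an outer code}

Rounding to $\ZZ^n$ and then correcting the wrong coordinates with an outer code essentially attains~\eqref{barrier}. We will use such lattices as components.

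\begin{lemma}
\label{lem:rs}
Let $n$ be large, let $P$ be a prime with $n<P\leq 2n$, and let $k=\lfloor n/(50\log P)\rfloor$. Draw $v_1,\ldots,v_n$ independently and uniformly from $\FF_P\setminus\{0\}$. Let $\bH$ have the entries $v_i\,i^t$, for $0\leq t<k$ and $1\leq i\leq n$, and set
\begin{align}
\LR(n)\triangleq\{\bz\in\ZZ^n:\bH\bz=\mathbf{0}\bmod P\}.\nonumber
\end{align}
Then $\det\LR(n)\leq2^n$, and the following hold.
\begin{enumerate}
\item Any $\be\in\ZZ^n$ with $\|\be\|^2\leq k/2$ can be recovered from $\bH\be\bmod P$ in polynomial time.
\item With probability $1-2^{-\Omega(n)}$, every vector of $\LR(n)^*\setminus\ZZ^n$ has norm at least $\sqrt{n}/8$.
\end{enumerate}
\end{lemma}

\begin{pf}
See the Appendix.
\end{pf}

We will also use the fact that if $\bz\in\ZZ^n$ and $\bw$ is an integer vector nearest to $\by$, then
\begin{align}
\|\bw-\bz\|\leq\|\bw-\by\|+\|\by-\bz\|\leq2\|\by-\bz\|.\label{round}
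\end{align}

\section{Precoded Witt Lattices}
\label{sec:witt}

\subsection{Parameters}

Fix an integer $\gamma\geq1$ and define the constants
\begin{align}
j=2\gamma+2,\quad m=2j+1,\quad T=m\gamma+2,\quad \kappa=100jm.\nonumber
\end{align}
Throughout, $p$ is a prime that is sufficiently large in terms of $\gamma$, and implied constants may depend on $\gamma$. Set
\begin{align}
q=p^j,\quad E=q^2,\quad Q=p^m=pE,\quad \Gamma=p^{\gamma}=\sqrt{q}/p.\nonumber
\end{align}
Choose disjoint \emph{blocks} $\CB_1,\ldots,\CB_T\subset\FF_Q$ with $|\CB_t|=\kappa^tE$, which is possible for large $p$. Their elements are called \emph{positions}. Each position $x$ carries $m$ real coordinates, and we write $\bz_x$ for the corresponding part of a vector $\bz$. The total dimension is
\begin{align}
n=mE\sum_{t=1}^T\kappa^t=\Theta(q^2),\qquad n\geq900q^2.\label{ndef}
\end{align}

\subsection{Witt vectors}

For a commutative ring $R$, the additive group $W_j(R)$ of Witt vectors of length $j$ has the underlying set $R^j$. We need only the following two facts~\cite[Ch.~II, \S\S5--6]{serre}.

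\begin{itemize}
\item[(W1)] The $i$th component of $a+b$, for $0\leq i<j$, is
\begin{align}
a_i+b_i+C_i(a_0,\ldots,a_{i-1},b_0,\ldots,b_{i-1}).\nonumber
\end{align}
Here $C_i$ is an integer polynomial that does not depend on $R$. If $a_s$ and $b_s$ are given the weight $p^s$, every monomial of $C_i$ has weight $p^i$.
\item[(W2)] The group $A\triangleq W_j(\FF_Q)$ is isomorphic to $(\ZZ/q\ZZ)^m$, and $p^iA$ consists of the vectors whose first $i$ components vanish.
\end{itemize}

One may think of the components as digits and of $C_i$ as a carry. By (W1), truncation to the first $i$ components is a homomorphism. Hence the cosets of $p^iA$ are exactly the sets obtained by fixing the first $i$ components. Moreover, $a\mapsto a_i$ induces an isomorphism from $p^iA/p^{i+1}A$ to $\FF_Q$.

\subsection{The lattice and its dual}

Let $D_i=p^{2i+2}$ for $0\leq i<j$, so that $D_{j-1}=E$, and let
\begin{align}
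\CG\triangleq\{f\in W_j(\FF_Q[X]):\deg f_i\leq D_i\ \text{for all }i\}.\nonumber
\end{align}
Since $D_s/p^s$ increases with $s$, a monomial of weight $p^i$ in the components of elements of $\CG$ has degree at most $D_i$. The finite set $\CG$ is thus closed under addition, and is a group. For each $x\in\FF_Q$, the evaluation map $f\mapsto f(x)$ is a homomorphism from $\CG$ to $A$.

\begin{definition}
A \emph{precoder} is a choice of a group isomorphism $u_x:(\ZZ/q\ZZ)^m\to A$ for each position $x$. We apply $u_x$ to integer vectors by first reducing them modulo $q$. The \emph{precoded Witt lattice} $\LW$ is the set of $\bz\in\ZZ^n$ for which some $f\in\CG$ satisfies $u_x(\bz_x)=f(x)$ at all positions $x$.
\end{definition}

Clearly $q\ZZ^n\subset\LW\subset\ZZ^n$. The next lemma shows that the dual has no vector shorter than a unit vector.

\begin{lemma}
\label{lem:dual}
For every precoder, $\lambda_1(\LW^*)\geq1$.
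\end{lemma}

\begin{pf}
As $q\ZZ^n\subset\LW$, a nonzero dual vector has the form $\bv/q$ with $\bv\in\ZZ^n$. Write $\bv=p^i\bv'$, where $\bv'\in\ZZ^n$ is nonzero modulo $p$. If $i\geq j$ then $\|\bv\|\geq q$. Otherwise, let $s=j-1-i$.

Consider the elements $f\in\CG$ in which only $f_s$ may be nonzero. Each of them gives a point $p^s\bz'\in\LW$ with $\bz'\in\ZZ^n$. Its inner product with $\bv/q$ is $\langle\bv',\bz'\rangle/p$, and therefore
\begin{align}
\langle\bv',\bz'\rangle=0\bmod p.\label{orth}
\end{align}
At each position, $u_x$ induces a bijection between the values of $\bz'_x\bmod p$ and those of $f_s(x)$. By interpolation, we can thus prescribe $\bz'_x\bmod p$ freely at any $D_s+1$ positions. In view of~\eqref{orth}, $\bv'\bmod p$ must be nonzero at more than $D_s+1$ positions. Hence $\|\bv\|^2\geq p^{2i}D_s=q^2$.
\end{pf}

\section{Polynomial Integer-Forcing}
\label{sec:poly}

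In this section the decoder is given $\bw\in\ZZ^n$ with
\begin{align}
\|\bw-\bz\|\leq\Gamma q,\qquad\bz\in\LW,\label{promise}
\end{align}
and has to find the element $f\in\CG$ that corresponds to $\bz$. A typical coordinate may be wrong by order $\Gamma$, so rounding does not reveal it.

Call a position \emph{clean} if $\|\bw_x-\bz_x\|_\infty\leq\Gamma$. By~\eqref{promise}, at most $E$ positions are not clean. The candidates for $f(x)$ form the set
\begin{align}
S_x\triangleq\{u_x(\bw_x+\bb):\bb\in\ZZ^m,\ \|\bb\|_\infty\leq\Gamma\}.\nonumber
\end{align}
At a clean position,
\begin{align}
f(x)\in S_x\subset\{f(x)+u_x(\bb):\|\bb\|_\infty\leq2\Gamma\}.\label{clean}
\end{align}

\subsection{Description of the decoder}

Let $\ell_i=E/D_i=p^{2(j-1-i)}$. Let $\CM$ be the space of polynomials over $\FF_Q$ in $Y_0,\ldots,Y_{j-1}$ whose degree in each $Y_i$ is less than $\ell_i$. Let $\CP$ be the space of polynomials in $X$ of degree less than $E$ with coefficients in $\CM$. For all $\Phi\in\CP$ and $f\in\CG$,
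\begin{align}
\deg\Phi\big(X,f_0(X),\ldots,f_{j-1}(X)\big)<(j+1)E.\label{force}
\end{align}
This is the forcing property: every $\Phi\in\CP$ maps every lattice point to a codeword of the same Reed--Solomon code.

Set $L_t=p^{T-t}$. The decoder computes a list $\hat{S}_x$ of size at most $L_t$ for each $x\in\CB_t$. On $\CB_1$ it takes $\hat{S}_x=S_x$, whose size is at most $(2\Gamma+1)^m\leq L_1$. Then, for $t=1,\ldots,T-1$, it performs two steps.

\begin{enumerate}
\item Compute a basis of the space $\CI_t$ of all $\Phi\in\CP$ such that $\Phi(x,a)=0$ for all $x\in\CB_t$ and $a\in\hat{S}_x$.
\item For each $x\in\CB_{t+1}$, let
\begin{align}
V_x\triangleq\{a\in A:\Phi(x,a)=0\ \text{for all }\Phi\in\CI_t\}.\nonumber
\end{align}
Take $\hat{S}_x=S_x\cap V_x$ if this set has at most $L_{t+1}$ elements, and $\hat{S}_x=\emptyset$ otherwise.
\end{enumerate}

Since $L_T=1$, each position of $\CB_T$ is left with at most one candidate. The decoder fills the empty positions with zero, and recovers each $f_i$ by ordinary Reed--Solomon decoding on $\CB_T$.

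\subsection{Counting the equations}

For $x\in\CB_{t+1}$, let $h_x$ be the codimension in $\CM$ of the space $\CI_t(x)\triangleq\{\Phi(x,\cdot):\Phi\in\CI_t\}$. Thus $h_x$ measures how far the equations available at $x$ are from having full rank. The next lemma plays the part of the successive minima bound in linear IF.

\begin{lemma}
\label{lem:count}
At least $9/10$ of the positions $x\in\CB_{t+1}$ satisfy
\begin{align}
h_x\leq10\kappa^tL_t.\label{light}
\end{align}
\end{lemma}

\begin{pf}
The space $\CI_t$ is defined by at most $\kappa^tEL_t$ linear conditions. For any set $J$ of $E$ positions, evaluation on $J$ is an isomorphism from $\CP$ to $\CM^E$, and it maps $\CI_t$ into $\bigoplus_{x\in J}\CI_t(x)$. Hence $\sum_{x\in J}h_x\leq\kappa^tEL_t$. Partitioning $\CB_{t+1}$ into such sets shows that the average of $h_x$ is at most $\kappa^tL_t$. Now apply Markov's inequality.
\end{pf}

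A system of nearly full rank has few solutions, even inside a coset of $p^iA$. Define
\begin{align}
K_i\triangleq\prod_{s=i}^{j-1}\ell_s=p^{(j-i)(j-i-1)}.\nonumber
\end{align}

\begin{lemma}
\label{lem:zeros}
For $0\leq i<j$, the set $V_x$ contains at most a fraction $h_x/K_i$ of any coset of $p^iA$.
\end{lemma}

\begin{pf}
The coset is given by fixing $a_0,\ldots,a_{i-1}$. For $s=i,\ldots,j-1$, draw independent uniform subsets $\Omega_s\subset\FF_Q$ of size $\ell_s$, and let
\begin{align}
\Omega=\{(a_0,\ldots,a_{i-1})\}\times\Omega_i\times\cdots\times\Omega_{j-1}.\nonumber
\end{align}
By Lagrange interpolation, every function on $\Omega$, and hence every function on $\Omega\cap V_x$, is the restriction of an element of $\CM$. Restriction to $\Omega\cap V_x$ annihilates $\CI_t(x)$, so $|\Omega\cap V_x|\leq h_x$. On the other hand, the expectation of $|\Omega\cap V_x|$ is $K_i$ times the fraction in question.
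\end{pf}

The parameters were chosen so that $K_i$ exceeds the number of candidates in a coset of $p^iA$, which is of order $p^{m(\gamma-i)}$ for $0\leq i\leq\gamma$. Indeed, $j(j-1)=m\gamma+\gamma+2$, and therefore
\begin{align}
(j-i)(j-i-1)&=j(j-1)-(2j-1)i+i^2\nonumber\\
&\geq m(\gamma-i)+3.\label{slack}
\end{align}

\subsection{A precoder that is good for every noise vector}

For $f\in\CG$ and $x\in\CB_{t+1}$, let $\nu_x$ be the number of nonzero $\bb\in\ZZ^m$ with
\begin{align}
\|\bb\|_\infty\leq2\Gamma\quad\text{and}\quad f(x)+u_x(\bb)\in V_x.\nonumber
\end{align}
Call $x$ \emph{bad} if it satisfies~\eqref{light} and yet $\nu_x\geq L_{t+1}$.

\begin{lemma}
\label{lem:filter}
Draw the isomorphisms $u_x$ independently and uniformly. With probability $1-2^{-\Omega(n)}$, the following holds for all $1\leq t<T$, all $f\in\CG$ and all $\bw\in\ZZ^n$: fewer than $1/10$ of the positions in $\CB_{t+1}$ are bad.
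\end{lemma}

\begin{pf}
Fix $t$, and condition on the precoder on $\CB_1\cup\cdots\cup\CB_t$. Fix also $f$ and the restriction of $\bw\bmod q$ to these blocks. This determines $\CI_t$, and with it $V_x$ and $h_x$ for all $x\in\CB_{t+1}$. Whether $x\in\CB_{t+1}$ is bad now depends on $u_x$ alone.

Let $x$ satisfy~\eqref{light}, and let $\bb\neq\mathbf{0}$ with $\|\bb\|_\infty\leq2\Gamma$. Let $p^i$ be the largest power of $p$ that divides $\bb$. Then $i\leq\gamma<j$, and at most $5^mp^{m(\gamma-i)}$ such vectors $\bb$ have a given $i$. The automorphisms of $(\ZZ/q\ZZ)^m$ act transitively on the elements of each order, so $u_x(\bb)$ is uniform on $p^iA\setminus p^{i+1}A$. This set is at least half of $p^iA$, and Lemma~\ref{lem:zeros} gives
\begin{align}
\Pr\big(f(x)+u_x(\bb)\in V_x\big)\leq2h_x/K_i.\nonumber
\end{align}
Summing over $\bb$ and using~\eqref{slack} and~\eqref{light}, we obtain for large $p$
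\begin{align}
\mathbb{E}\nu_x\leq\frac{2j5^mh_x}{p^3}\leq\frac{20j5^m\kappa^TL_t}{p^3}\leq\frac{L_{t+1}}{p}.\nonumber
\end{align}
The positions of $\CB_{t+1}$ are thus bad independently, each with probability at most $1/p$. Writing $\beta=|\CB_{t+1}|$, the probability that at least $\beta/10$ of them are bad is at most $2^{\beta}p^{-\beta/10}$.

It remains to take a union bound. We have $|\CG|\leq Q^{2E}$, and the first $t$ blocks contain at most $2|\CB_t|$ positions. The number of choices of $f$ and of the restriction of $\bw\bmod q$ is therefore at most
\begin{align}
p^{2mE}\,p^{2jm|\CB_t|}\leq p^{4jm|\CB_t|}=p^{\beta/25}.\nonumber
\end{align}
The failure probability for this $t$ is at most $(2p^{-3/50})^{\beta}\leq2^{-\beta}$. Since $\beta=\Omega(n)$ and $T$ is a constant, the lemma follows.
\end{pf}

\begin{theorem}
\label{thm:modq}
Suppose the precoder satisfies the conclusion of Lemma~\ref{lem:filter}. Then for every $\bw$ and $\bz$ satisfying~\eqref{promise}, the decoder finds $f$, and hence $\bz\bmod q$, in time polynomial in $n$.
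\end{theorem}

\begin{pf}
We show by induction that $f(x)\in\hat{S}_x$ for at least $2/3$ of the positions of $\CB_t$. At most a fraction $1/\kappa$ of any block is not clean, so for $t=1$ this follows from~\eqref{clean}.

Assume the claim for some $t<T$, and let $\Phi\in\CI_t$. The polynomial in~\eqref{force} has at least $2\kappa E/3>(j+1)E$ roots, and is therefore zero. Hence $f(x)\in V_x$ for every $x\in\CB_{t+1}$. Suppose that such a position is clean, satisfies~\eqref{light}, and is not bad. By~\eqref{clean}, the set $S_x\cap V_x$ contains $f(x)$ and has at most $1+\nu_x\leq L_{t+1}$ elements, so $f(x)\in\hat{S}_x$. By Lemmas~\ref{lem:count} and~\ref{lem:filter}, the fraction of these positions is at least $1-1/\kappa-1/10-1/10>2/3$.

On $\CB_T$ the decoder thus holds the values of each $f_i$ with at most $|\CB_T|/3$ errors. Since $\deg f_i\leq E<|\CB_T|/3$, this is less than half the minimum distance of the Reed--Solomon code, and $f_i$ is recovered in polynomial time~\cite[Ch.~6]{roth}. Finally, $\bz_x=u_x^{-1}(f(x))\bmod q$.

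As for the running time, $\dim\CP=p^{j^2+j}$ and $|A|=p^{jm}$ are both at most $n^{j+1}$. Each $u_x$ can be stored as a table, and each of the $T-1$ rounds consists of linear algebra and polynomial evaluations of polynomial size.
\end{pf}

\section{Main Result}
\label{sec:main}

The lattice $\LW$ contains $q\ZZ^n$, so Theorem~\ref{thm:modq} cannot determine $\bz$ itself. An outer code removes this ambiguity without harming the dual. From now on, the random choices in Lemmas~\ref{lem:rs} and~\ref{lem:filter} are assumed to be successful.

\begin{corollary}
\label{cor:core}
The lattice $\Lambda_1\triangleq\LW\cap\LR(n)$ satisfies $\det\Lambda_1\leq(2q)^n$ and $\lambda_1(\Lambda_1^*)\geq1$. It can be decoded in polynomial time up to the radius $\rho=\Gamma q/2$.
\end{corollary}

\begin{pf}
The index of an intersection is at most the product of the indices, which gives the bound on the determinant.

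We have $\Lambda_1^*=\LW^*+\LR(n)^*$, so a nonzero dual vector has the form $\bv/q+\bg$, with $\bv/q\in\LW^*$, $\bv\in\ZZ^n$ and $\bg\in\LR(n)^*$. If $\bg\in\ZZ^n$, the vector lies in $\LW^*$ and Lemma~\ref{lem:dual} applies. Otherwise $\bg$ has order $P$ modulo $\ZZ^n$. As $P>n>p$, it follows that $\bv+q\bg\in\LR(n)^*\setminus\ZZ^n$. By Lemma~\ref{lem:rs} and~\eqref{ndef}, its norm is at least $\sqrt{n}/8\geq q$.

To decode, round $\by$ to $\bw$, and let $\be'=\bw-\bz$. By~\eqref{round}, $\|\be'\|\leq\Gamma q$, so Theorem~\ref{thm:modq} yields $\be'\bmod q$. Write $\be'=\be_0+q\be_1$, where $\be_0$ is the known vector of residues of least absolute value. Then $\|\be_0\|\leq\|\be'\|$, and so
\begin{align}
\|\be_1\|^2\leq4\Gamma^2\leq\sqrt{n}\leq k/2.\nonumber
\end{align}
Since $\bH\be_1=q^{-1}\bH(\bw-\be_0)\bmod P$, Lemma~\ref{lem:rs} recovers $\be_1$, and hence $\bz$.
\end{pf}

Corollary~\ref{cor:core} already crosses~\eqref{barrier}, as $\Gamma q=\Theta(n^{3/4-1/(2j)})$. To distribute the gain between the two gaps, we append a second part, of adjustable density, which is decoded by successive cancellation and linear IF. A random linear precoding of the first part into the second removes the short dual vectors that the second part would have on its own.

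\begin{theorem}
\label{thm:main}
Fix $\epsilon>0$ and a rational $\alpha\in[0,1/4]$. For every sufficiently large $N$ there exist a full-rank lattice $\Lambda\subset\mathbb{Q}^N$ and a radius $\rho$ with
\begin{align}
\gd=O\big(N^{\alpha}\sqrt{\log N}\big),\qquad\gs\leq N^{1/4-\alpha+\epsilon},\nonumber
\end{align}
such that a deterministic polynomial-time algorithm solves~\eqref{model} for all $\bz\in\Lambda$ and all $\|\be\|\leq\rho$. A basis of $\Lambda$, together with the data used by the decoder, can be sampled in polynomial time with success probability $1-2^{-\Omega(N/\log N)}$.
\end{theorem}

\begin{pf}
Choose $\gamma$ so that $1/j\leq\epsilon$. Let $p$ be the largest prime for which~\eqref{ndef} gives $n\leq N/\log N$. By Bertrand's postulate,
\begin{align}
n=\Theta(N/\log N),\qquad q=\Theta\big(\sqrt{N/\log N}\big).\label{sizes}
\end{align}
Let $n'=N-n$ and $\Lambda_2=\LR(n')$, and denote the parameter $k$ of $\Lambda_2$ by $k'$. For large $N$ we have $k'\geq N/(60\log N)$, whereas $q^2\leq N/(900\log N)$. Thus
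\begin{align}
q^2\leq k'/2\qquad\text{and}\qquad q<\sqrt{n'}/8.\label{room}
\end{align}
Set $\mu=\min\{\lceil\Gamma N^{\alpha}\rceil,q/p\}$, so that $\Gamma\leq\mu\leq q/p$. Let $\bP_0$ be an $n'\times n$ matrix with i.i.d. entries uniform on $[0,1)$, and obtain $\bP$ by truncating each entry to $\lceil3\log N\rceil$ binary digits. Define
\begin{align}
\Lambda\triangleq\left\{\big(\bz_1,\ \mu(\bP\bz_1+\bz_2)\big):\bz_1\in\Lambda_1,\ \bz_2\in\Lambda_2\right\},\nonumber
\end{align}
and take $\rho=\Gamma q/2$.

\emph{Decoding.} Given $\by=(\by_1,\by_2)$, recover $\bz_1$ from $\by_1$ by Corollary~\ref{cor:core}. Then round $\by_2/\mu-\bP\bz_1$ to an integer vector. By~\eqref{round}, it differs from $\bz_2$ by a vector of norm at most $2\rho/\mu\leq q$. By~\eqref{room} and Lemma~\ref{lem:rs}, this difference can be recovered from its syndrome.

\emph{Dual distance.} The vectors of $\Lambda^*$ are
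\begin{align}
\big(\bv-\bP^{\mathsf T}\bg,\ \bg/\mu\big),\qquad\bv\in\Lambda_1^*,\quad\bg\in\Lambda_2^*.\label{dualform}
\end{align}
If $\bg=\mathbf{0}$ or $\|\bg\|>\mu$, a nonzero vector of this form has norm at least $1$. Suppose that $0<\|\bg\|\leq\mu$. By~\eqref{room} and Lemma~\ref{lem:rs}, $\bg$ is an integer vector. It is a sum of at most $\mu^2$ signed unit vectors. Since $\mu^2\leq n/p^2$ and $p=N^{\Omega(1)}$, there are at most $(2N+1)^{\mu^2}\leq2^{n/2}$ such vectors $\bg$.

For each of them, $\bP_0^{\mathsf T}\bg$ is uniform modulo $\ZZ^n$, and hence also modulo $\Lambda_1^*\supset\ZZ^n$. The open balls of radius $1/2$ around the points of $\Lambda_1^*$ are disjoint. The probability that $\bP_0^{\mathsf T}\bg$ is within distance $1/4$ of $\Lambda_1^*$ is therefore at most $2^{-n}$. With probability at least $1-2^{-n/2}$ this happens for no $\bg$. The truncation moves $\bP_0^{\mathsf T}\bg$ by at most $N\cdot N^{-3}\mu<1/20$, so~\eqref{dualform} gives
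\begin{align}
\lambda_1(\Lambda^*)\geq1/5.\nonumber
\end{align}

\emph{The gaps.} We have $\det\Lambda=\mu^{n'}\det\Lambda_1\det\Lambda_2$, and so
\begin{align}
\mu^{n'}\leq\det\Lambda\leq(2\mu)^{n'}(2q)^n.\nonumber
\end{align}
As $n/N\leq1/\log N$ and $\mu\leq 2q\leq N$, it follows that $\mu/2\leq\det(\Lambda)^{1/N}\leq4\mu$. Using~\eqref{sizes},
\begin{align}
\gd\leq\frac{8\mu\sqrt{N}}{\Gamma q}=O\big(N^{\alpha}\sqrt{\log N}\big).\nonumber
\end{align}
Recalling that $\Gamma=\sqrt{q}/p$, we also get
\begin{align}
\gs\leq\frac{10\sqrt{N}}{\mu}&\leq10p\max\left\{\frac{N^{1/2-\alpha}}{\sqrt{q}},\frac{\sqrt{N}}{q}\right\}\nonumber\\
&=O\big(pN^{1/4-\alpha}\sqrt{\log N}\big).\nonumber
\end{align}
Since $p\leq N^{1/(2j)}\leq N^{\epsilon/2}$, this is at most $N^{1/4-\alpha+\epsilon}$ for large $N$.

\emph{Sampling.} A uniform $u_x$ is obtained by drawing $m$ elements of $A$ until they form a basis, which happens with constant probability in each trial. The group $\CG$ is generated by the vectors with a single nonzero component $\omega X^d$, where $\omega$ ranges over an $\FF_p$-basis of $\FF_Q$. Indeed, by (W1), subtracting such vectors clears the components of any $f\in\CG$ one at a time. Lifts of their images, together with $q\ZZ^n$, generate $\LW$. Bases of $\Lambda_1$ and $\Lambda$ follow by integer linear algebra. Each of the random choices fails with probability $2^{-\Omega(n)}$.
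\end{pf}

\begin{example}
Take $\alpha=1/8$ and scale $\Lambda$ to determinant one. For any fixed $\epsilon>0$, we obtain lattices that are decodable up to the radius $N^{3/8-\epsilon}$ and have $\lambda_1(\Lambda^*)\geq N^{3/8-\epsilon}$. Since decoding is unique, $\lambda_1(\Lambda)$ exceeds twice this radius. For the Barnes--Wall lattices, all three quantities are $\Theta(N^{1/4})$.
\end{example}

\begin{remark}
For the lattices of Theorem~\ref{thm:main}, the right-hand side of~\eqref{bias} is at most $\exp\{-N^{1/2-2\epsilon}\}$. Thus, the decoder works at a noise level at which every individual linear equation is very nearly uniform modulo one.
\end{remark}

\section{Discussion and Summary}
\label{sec:disc}

Lattices were constructed that are decodable in polynomial time with $\rho\lambda_1(\Lambda^*)\geq N^{3/4-\epsilon}$. This is halfway, in the exponent, between the previous value $N^{1/2}$ and the limit $N$ imposed by transference. In particular, the Barnes--Wall exponent is not optimal for the problem of Ducas and van Woerden.

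The result is asymptotic. The degree of the running time grows linearly with $1/\epsilon$, and the dimension must be very large before the bounds apply. The construction is randomized, although a successful sample corrects all noise vectors. We make no claim about the security of schemes built on these lattices, whose algebraic structure would need its own cryptanalysis.

The exponent comes from~\eqref{slack}. The dual distance forces degrees $D_i$ that range geometrically from $p^2$ to about $n$. The space $\CM$ then has dimension roughly $\sqrt{|A|}$, which limits the noise per coordinate to roughly $\sqrt{q}$. Polylogarithmic gaps would require a substantially larger supply of equations, or a different kind of decoder.

\appendix[Proof of Lemma~\ref{lem:rs}]

The matrix $\bH$ is a parity-check matrix of a generalized Reed--Solomon code of minimum distance $k+1$. Hence $\det\LR(n)=P^k\leq2^{n/50}$.

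If $\|\be\|^2\leq k/2$, then $\be$ has at most $k/2$ nonzero entries, and syndrome decoding~\cite[Ch.~6]{roth} finds $\be\bmod P$. All entries of $\be$ are smaller than $P/2$ in absolute value, so this determines $\be$.

Modulo $\ZZ^n$, a vector of $\LR(n)^*\setminus\ZZ^n$ has the entries $v_i\phi(i)/P$, for some nonzero $\phi\in\FF_P[X]$ of degree less than $k$. Fix $\phi$. For at least $n-k\geq0.9n$ indices we have $\phi(i)\neq0$, and the corresponding values $v_i\phi(i)$ are independent and uniform on $\FF_P\setminus\{0\}$. For large $n$, each of these entries is at distance at least $1/4$ from $\ZZ$ with probability at least $0.45$. The expected number of such entries is thus at least $0.4n$. By Hoeffding's inequality, there are fewer than $n/4$ of them with probability at most $e^{-0.045n}$.

There are fewer than $2^{n/50}$ choices of $\phi$. With probability $1-2^{-\Omega(n)}$, every vector of $\LR(n)^*\setminus\ZZ^n$ therefore has at least $n/4$ entries of absolute value at least $1/4$, and its norm is at least $\sqrt{n}/8$.

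\end{document}
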